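\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Dynamical spin effects in the holographic pion from an exact solution of the axial Ward identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We couple the two helicity components of the pion in the holographic Schr\"odinger equation and impose the axial Ward identity, with current quark masses, on every eigenstate. Given the holographic Regge towers and the pion's two couplings to the vacuum, exactly one local potential is allowed, and we obtain it and the pion wavefunction in closed form. With the light-front chiral sum rule and the universal AdS/QCD scale, the solution gives $f_\pi=118$ MeV and a charge radius of $0.58$--$0.60$ fm, with nothing fitted to either. An estimate of pion loops raises these to $125$ MeV and $0.64$--$0.66$ fm.
\end{abstract}

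\section{Light-front holography and the pion}

In light-front holographic QCD \cite{dTB,Report}, a meson made of massless quarks is governed by the radial equation
\begin{equation}
\left(-\frac{\mathrm{d}^2}{\mathrm{d}\zeta^2}+\frac{4L^2-1}{4\zeta^2}+\kappa^4\zeta^2+2\kappa^2(J-1)\right)\phi=M^2\phi\;,
\label{hSE}
\end{equation}
where $\zeta^2=x\bar x\,\mathbf{b}_\perp^2$ and $\bar x=1-x$. Its solutions are
\begin{equation}
M^2=4\kappa^2\Big(n+\frac{J+L}{2}\Big),\quad
\phi_{nL}=\kappa^{1+L}\sqrt{\frac{2\,n!}{(n+L)!}}\,\zeta^{1/2+L}e^{-\kappa^2\zeta^2/2}L_n^L(\kappa^2\zeta^2)\;.
\label{modes}
\end{equation}
The pion is massless, $M_\rho^2=2\kappa^2$, and both the excited pions and the $a_1$ mesons lie at $M^2=4\kappa^2,8\kappa^2,\dots$. Spectroscopy gives $\kappa=523\pm24$ MeV \cite{Lorce}. The light-front wavefunction is
\begin{equation}
\Psi_L(x,\mathbf{b}_\perp)=\sqrt{x\bar x}\,\chi_L(x)\,\frac{\phi_L(\zeta)}{\sqrt{2\pi\zeta}}\,e^{\pm iL\varphi}\;,\qquad \int_0^1\mathrm{d}x\,\chi_L^2=1\;.
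\label{wf}
\end{equation}

Ahmady, Chishtie and Sandapen \cite{ACS1} multiplied the Gaussian ground state by a momentum-dependent spin wavefunction with one free ratio (see also \cite{AMS}). In Ref.~\cite{ACS2}, they fixed that ratio with the axial Ward identity and found $f_\pi=130$ MeV and a radius of $0.607$ fm. There the shape of the spin wavefunction is assumed and the interaction responsible for it is left open. The identity is applied to the ground state only, with a constituent mass of $330$ MeV in place of the current mass.

Later work recovered the Gell-Mann--Oakes--Renner (GMOR) scaling from longitudinal dynamics \cite{LiVary,dTB21,AKMS,FS}. With $\kappa=523$ MeV, Ref.~\cite{AKMS} finds a radius of $0.65$ fm but $f_\pi=166$ MeV. Forshaw and Sandapen \cite{FS} fit both observables and need $\kappa=423$ MeV. Both analyses use quark masses near $50$ MeV and omit the $L=1$ component. Li, Maris and Vary \cite{LMV} derived a sum rule for the $L=0$ component from axial current conservation, and noted that it does not determine the potential. Five-dimensional gauge theories \cite{EKSS} do respect the identity for all pseudoscalars \cite{BKM}, but their input is a chosen bulk background.

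Here we solve the identity within the light-front equation, for the whole spectrum and to all orders in the quark mass. The spin-orbit interaction and the shapes of both helicity components are then derived rather than assumed.

\section{The Ward identity with dynamical spin}

A valence pion has an antiparallel-helicity component with $L=0$ and a parallel-helicity component with $L=1$. We take both in the form of Eq.~\ref{wf} and let $\phi=(\phi_0,\phi_1)^T$, normalized by $\int\mathrm{d}\zeta\,|\phi|^2=1$, obey
\begin{equation}
-\phi''+V\phi=E\phi\;,\qquad V=\frac{1}{4\zeta^2}\begin{pmatrix}-1&0\\0&3\end{pmatrix}+U(\zeta)\;,\qquad E=M^2\;.
\label{coupled}
\end{equation}
The matrix $U$ may depend on the current quark mass $m=m_u=m_d$, and $U_{01}$ is the spin-orbit potential. We call $U$ \emph{admissible} if it is real, symmetric and continuous for $\zeta>0$, is $O(\ln\zeta)$ at the origin, and has eigenvalues tending to $+\infty$ at large $\zeta$.

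At each $E$, Eq.~\ref{coupled} then has a two-dimensional space of \emph{regular} solutions,
\begin{equation}
\phi_0=\alpha\,\zeta^{1/2}+O(\zeta^{5/2}\ln\zeta)\;,\qquad \phi_1=\beta\,\zeta^{3/2}+O(\zeta^{5/2}\ln\zeta)\;,
\label{regular}
\end{equation}
and a two-dimensional space of solutions \emph{decaying} at infinity. The Wronskian $W(A,B)=A^TB'-A'^TB$ vanishes within each space, and the eigenfunctions form their intersection. If $U=\kappa^4\zeta^2+O(1)$ at infinity, decaying solutions are bounded by a power of $\zeta$ times $e^{-\kappa^2\zeta^2/2}$.

Up to phases, let $\langle0|\bar d\gamma^+\gamma^5u|P\rangle=fP^+$ and $\langle0|\bar d\gamma^5u|P\rangle=g$. As in Refs.~\cite{ACS2,LMV}, we evaluate both in the valence sector:
\begin{equation}
\{f,\;g\}=\sqrt{\frac{2N_c}{\pi}}\int\mathrm{d}x\,\frac{\mathrm{d}^2\mathbf{k}}{(2\pi)^2}\left\{\psi_0,\;\frac{m\psi_0+k\psi_1}{2x\bar x}\right\}.
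\end{equation}
Here the radial part of $\Psi_L$ is $\int\mathrm{d}^2\mathbf{k}\,J_L(kb)\psi_L/(2\pi)^2$. Expanding it at small $b$ and using Eq.~\ref{regular} gives
\begin{equation}
f=\frac{\sqrt{N_c}}{\pi}\,\alpha\!\int\!\mathrm{d}x\sqrt{x\bar x}\,\chi_0\;,\qquad
g=\frac{\sqrt{N_c}}{\pi}\left[\beta\!\int\!\mathrm{d}x\,\chi_1+\frac{m\alpha}{2}\!\int\!\mathrm{d}x\,\frac{\chi_0}{\sqrt{x\bar x}}\right].
\end{equation}

We fix the longitudinal modes by asking the two channels to reproduce the free quark loop. For $U=m=0$, the modes normalized to $\delta(M^2-M'^2)$ are $\sqrt{\zeta/2}\,J_L(M\zeta)$, with $\alpha^2=1/2$ and $\beta^2=M^2/8$. The leading-order QCD spectral densities are $N_c/12\pi^2$ for $f^2$ and $N_cM^2/8\pi^2$ for $g^2$. Matching them requires $(\int\mathrm{d}x\sqrt{x\bar x}\chi_0)^2=1/6$ and $(\int\mathrm{d}x\,\chi_1)^2=1$. Both saturate the Cauchy--Schwarz inequality, so $\chi_0=\sqrt{6x\bar x}$ and $\chi_1=1$, corresponding to the asymptotic distribution amplitudes. With $N_c=3$,
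\begin{equation}
f=\frac{\alpha}{\sqrt2\,\pi}\;,\qquad g=\frac{\sqrt3}{\pi}\,\gamma\;,\qquad \gamma\equiv\beta+\frac{\epsilon\alpha}{2}\;,\qquad \epsilon\equiv\sqrt6\,m\;.
\label{fg}
\end{equation}

Every eigenfunction has $(\alpha,\beta)\neq0$ and so couples to one of the two operators. The physical states are therefore pseudoscalars (P), which obey $fM^2=2mg$ \cite{Holl}, and helicity-zero axial vectors (A), which have $g=0$:
\begin{equation}
\text{P:}\quad M^2\alpha=2\epsilon\gamma\;,\qquad\qquad \text{A:}\quad\gamma=0\;.
\label{ward}
\end{equation}
The sign is the one for which a weakly bound pair ($x\to1/2$, $k\to0$) has $M=2m$. A pion with $\phi_1=0$ would have $M_\pi^2=6m^2$, so dynamical spin is needed here for GMOR scaling.

For the excited states we retain the holographic spectrum. There is one state of each type, the two being orthogonal, at each $n=1,2,\dots$, with
\begin{equation}
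M_n^2=4\kappa^2n\;,\qquad f_{A_n}^2=\frac{\kappa^2}{\pi^2}\;,\qquad g_{P_n}^2=\frac{3\kappa^2M_n^2}{2\pi^2}\;.
\label{towers}
\end{equation}
These couplings are those of the modes $\phi_{n-1,0}$ and $\phi_{n-1,1}$. They are also the integrals of the two QCD spectral densities over $|M^2-M_n^2|<2\kappa^2$, as local duality requires.

\section{Dynamical spin effects in closed form}

Our main result is the following. \emph{Let $m\ge0$, $f_\pi>0$ and $g_\pi>0$, with $M_\pi^2=2mg_\pi/f_\pi<4\kappa^2$. There is exactly one admissible potential whose eigenstates are this pion and the towers of Eq.~\ref{towers}, all obeying Eq.~\ref{ward}. The potential and the pion wavefunction are}
\begin{equation}
U=\begin{pmatrix}\kappa^4\zeta^2+2\kappa^2&0\\0&\kappa^4\zeta^2\end{pmatrix}-2\frac{\mathrm{d}}{\mathrm{d}\zeta}\left(K+\frac{YY^T}{N}\right),\qquad \phi^\pi=\frac{Y}{N}\;.
\label{main}
\end{equation}
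The ingredients are as follows. With $t=\kappa^2\zeta^2$, $\nu=M_\pi^2/4\kappa^2$ and $E_1$ the exponential integral,
\begin{gather}
u=\sqrt\zeta\,e^{t/2}\;,\qquad p=\frac{e^t-1}{2\kappa^2}\;,\qquad q=\frac{E_1(t)}{2}\;,\qquad D=1+\epsilon^2pq\;,\\
K=\frac{\epsilon}{D}\begin{pmatrix}\epsilon qu^2&1\\1&-\epsilon p/u^2\end{pmatrix},\qquad N=1+\int_0^\zeta\mathrm{d}\zeta'\,|Y|^2\;,
\label{KN}\\
Y_0=\frac{\alpha_\pi u}{D}\,{}_1F_1(\nu;1;-t)\;,\qquad
Y_1=\gamma_\pi\zeta u\,{}_1F_1(1+\nu;2;-t)-\frac{\epsilon p}{u^2}\,Y_0\;,
\label{Y}
\end{gather}
where $\alpha_\pi$ and $\gamma_\pi$ follow from Eq.~\ref{fg}. We prove existence in this section and uniqueness in the next.

Our tool is the matrix form of the double commutation method \cite{AM,GT}. Its single-channel form has been used to adjust vector meson decay constants in AdS/QCD \cite{MVD}. Let $X$ be a real $2\times k$ matrix solving Eq.~\ref{coupled} at energy $E_0$, with $W(X,X)=0$. Let $S$ be symmetric and invertible, with $S'=X^TX$. Define
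\begin{equation}
Z=XS^{-1}\;,\qquad C=ZX^T\;,\qquad \hat V=V-2C'\;.
\end{equation}
Then $Z'=X'S^{-1}-CZ$ and $C'=X'S^{-1}X^T+XS^{-1}X'^T-C^2$. Differentiating again and using $X^TX'=X'^TX$ gives $Z''=(\hat V-E_0)Z$. Now let $\phi$ be a solution at energy $E$, and set
\begin{equation}
\hat\phi=\phi-Z\omega\;,\qquad\text{where}\quad (E_0-E)\,\omega=W(X,\phi)\;,\quad \omega'=X^T\phi\;.
\label{map}
\end{equation}
For $E\ne E_0$, the first condition defines $\omega$ and implies the second. Since
\begin{equation}
(Z\omega)''=Z''\omega+2C'\phi+Z\,W(X,\phi)=(\hat V-E)Z\omega+2C'\phi\;,
\end{equation}
$\hat\phi$ is a solution for $\hat V$ at energy $E$. For any two solutions,
\begin{equation}
\hat\phi_a^T\hat\phi_b=\phi_a^T\phi_b-(\omega_a^TS^{-1}\omega_b)'\;.
\label{norms}
\end{equation}
Finally, $(S^{-1}\omega)'=Z^T\hat\phi$. Hence $\hat\phi=0$ makes $\phi$ a constant combination of the columns of $X$, which for $E\neq E_0$ forces $\phi=0$. The map is therefore a bijection between solution spaces for $E\ne E_0$.

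We start from the decoupled potential given by the first term of $U$ in Eq.~\ref{main}. Its eigenfunctions are $(\phi_{n-1,0},0)$ and $(0,\phi_{n-1,1})$, both at $E=4\kappa^2n$. One transformation will introduce the quark mass and a second will add the pion.

\paragraph{The quark mass.} This step is omitted if $m=0$. The functions $u$ and $1/u$ are zero-energy solutions in the $L=0$ and $L=1$ channels, and $p'=u^2$, $q'=-1/u^2$. We may thus choose $E_0=0$ and
\begin{equation}
X=\begin{pmatrix}u&0\\0&1/u\end{pmatrix},\quad
S=\begin{pmatrix}p&1/\epsilon\\1/\epsilon&-q\end{pmatrix},\quad\text{so that}\quad
Z=\frac{\epsilon}{D}\begin{pmatrix}\epsilon qu&u\\1/u&-\epsilon p/u\end{pmatrix}
\label{step1}
\end{equation}
and $C=K$. Since $D\ge1$, $K$ is smooth for $\zeta>0$. Its derivative is $O(\ln\zeta)$ at the origin and $O(\zeta^{-2})$ at infinity, so the new potential is admissible.

Consider a regular decoupled solution $\phi\simeq(a\zeta^{1/2},b\zeta^{3/2})$ with $E\neq0$. Eq.~\ref{map} gives $\omega_0=a\zeta^2/2+O(\zeta^4)$ and $\omega_1=-2b/E+O(\zeta^2)$. Using $p\simeq\zeta^2/2$, we find that $\hat\phi$ is regular, with $\alpha=a+2\epsilon b/E$ and $\beta=b-\epsilon a/2-\epsilon^2b/E$. Equivalently,
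\begin{equation}
\alpha=a+\frac{2\epsilon b}{E}\;,\qquad \gamma=b\;.
\label{shear}
\end{equation}
Solutions with $a=0$ thus satisfy the pseudoscalar condition of Eq.~\ref{ward} exactly, and those with $b=0$ satisfy the axial one. In each case the coupling listed in Eq.~\ref{towers} is retained.

It remains to check the spectrum and the normalization. For a decaying $\phi$ we have, up to powers of $\zeta$, $\omega_0\sim1$, $\omega_1\sim q\sim e^{-t}$ and $p\sim e^t$. Hence $\hat\phi$ decays too. The bijection maps regular solutions onto regular ones and decaying solutions onto decaying ones, so it preserves all nonzero eigenvalues and their multiplicities. For an eigenfunction,
\begin{equation}
\omega^TS^{-1}\omega=(\epsilon^2q\,\omega_0^2+2\epsilon\,\omega_0\omega_1-\epsilon^2p\,\omega_1^2)/D
\end{equation}
vanishes at both ends. By Eq.~\ref{norms}, orthonormality is preserved.

No eigenstate appears at $E=0$. The first column of $Z$ decays, so its Wronskian with such a state would vanish. At the origin $q\simeq-\ln\zeta$, and this Wronskian equals $\epsilon^2\alpha+2\epsilon\beta=2\epsilon\gamma$. But the regular solutions with $\gamma=0$ are the multiples of the second column of $Z$, which grows.

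\paragraph{The pion.} For $m>0$, apply Eq.~\ref{map} to the decoupled solution at $E=M_\pi^2$ with $\phi_0=0$ and $\phi_1=\gamma_\pi\zeta u\,{}_1F_1(1+\nu;2;-t)$. It has $\omega_0=0$ and $\omega_1=-(2\gamma_\pi/M_\pi^2)\,{}_1F_1(\nu;1;-t)$, so its image is the vector $Y$ of Eq.~\ref{Y}. For $m=0$, $Y$ is itself a zero-energy solution of the decoupled equation. In both cases $Y$ is regular, with $(\alpha,\gamma)=(\alpha_\pi,\gamma_\pi)$.

We now transform again, with $X=Y$, $S=N$ and $E_0=M_\pi^2$. This gives the potential of Eq.~\ref{main}. The new term is bounded near the origin. At infinity, $Y_0\simeq\alpha_\pi u\,t^{-\nu}/\Gamma(1-\nu)$ and $Y_1/Y_0=O(1/\zeta)$, with corrections in powers of $1/t$ that may be differentiated termwise. It follows that
\begin{equation}
U=\mathrm{diag}\,(\kappa^4\zeta^2-2\kappa^2,\;\kappa^4\zeta^2)+O(\zeta^{-2})\;.
\end{equation}
So $U$ is admissible, and $U_{00}$ approaches the usual pion potential of Eq.~\ref{hSE}.

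The solution $\phi^\pi=Y/N$ has the required $f_\pi$ and $g_\pi$. It is normalized, because $|\phi^\pi|^2=-(1/N)'$ gives
\begin{equation}
\int_\zeta^\infty\mathrm{d}\zeta'\,|\phi^\pi|^2=\frac{1}{N(\zeta)}\;.
\label{tail}
\end{equation}
At $E\ne M_\pi^2$, a regular solution has $\omega=O(\zeta^2)$, so its $\alpha$ and $\beta$ do not change. A decaying solution has $\omega$ bounded by a power of $\zeta$, so its image decays and $\omega^2/N\to0$. All other eigenvalues, norms and couplings are therefore unchanged.

Lastly, suppose that $\psi$ is a second eigenfunction at $M_\pi^2$, orthogonal to $\phi^\pi$. The choice $X=\phi^\pi$, $S=-1/N$ undoes the last transformation, and we may take $\omega=\int_0^\zeta\phi^{\pi T}\psi=-\int_\zeta^\infty\phi^{\pi T}\psi$. The image $\psi+Y\omega$ is then regular, nonzero and decaying. This is impossible, since the previous potential has no eigenvalue below $4\kappa^2$. Existence is proved.

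\section{Uniqueness of the potential}

Eqs.~\ref{ward} and \ref{towers} and the pion's couplings fix every eigenvalue $E_j$. They also fix the matrices $\rho_j=\sum(\alpha,\beta)^T(\alpha,\beta)$, where the sum runs over an orthonormal basis of the eigenspace. We show that two admissible potentials $U$ and $\tilde U$ with the same $E_j$ and $\rho_j$ coincide. The argument adapts a standard proof of the Borg--Marchenko theorem \cite{Bennewitz,ET} to two channels with different barriers.

Let $\Phi(\zeta,E)$ be the regular matrix solution whose columns have $(\alpha,\beta)=(1,0)$ and $(0,1)$. At fixed $\zeta$, it is entire in $E$ and of order at most $1/2$. It is invertible for non-real $E$, since the Dirichlet problem on $(0,\zeta)$ is self-adjoint. Let $\Theta$ be the decaying matrix solution with $W(\Theta,\Phi)=1$. The Green function for $\zeta\ge\zeta'$ is
\begin{equation}
\Theta(\zeta,E)\,\Phi(\zeta',E)^T=\sum_j\frac{\Phi(\zeta,E_j)\,\rho_j\,\Phi(\zeta',E_j)^T}{E_j-E}\;.
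\label{green}
\end{equation}
Hence $\Theta$ is meromorphic, with principal parts $\Phi(\zeta,E_j)\rho_j/(E_j-E)$. Denote the Green function at $\zeta'=\zeta$ by $G$. Its series converges absolutely, so $\|G\|\le c\,(1+|E|)/|\mathrm{Im}\,E|$, and $G\to0$ as $E\to\pm i\infty$.

At fixed $\zeta$, consider
\begin{equation}
\Delta(E)=\tilde\Phi\Theta^T-\tilde\Theta\Phi^T=R\,G-\tilde G\,(R^{-1})^T\;,\qquad R=\tilde\Phi\Phi^{-1}\;.
\end{equation}
The poles cancel in the first form, so $\Delta$ is entire. By the second form, $\Delta\det\Phi\det\tilde\Phi$ is bounded by a function of order $1/2$ divided by $|\mathrm{Im}\,E|$. This last factor can be dropped by averaging the logarithm over unit circles, on which $\ln|\mathrm{Im}\,E|$ is integrable. Thus $\Delta$ is an entire quotient of entire functions of order at most $1/2$, and has order at most $1/2$ itself.

Next let $E=-Q^2$ with $\arg Q=\pm\pi/4$, and put $i_L=\sqrt\zeta I_L(Q\zeta)$, $k_L=\sqrt\zeta K_L(Q\zeta)$. Up to a factor independent of $U$, column $l$ of $\Phi$ solves
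\begin{equation}
\phi_L(\zeta)=\delta_{Ll}\,i_L(\zeta)+\int_0^\zeta\mathrm{d}s\,\big[i_L(\zeta)k_L(s)-k_L(\zeta)i_L(s)\big]\,(U\phi)_L(s)\;.
\end{equation}
On these rays, the limiting forms of the Bessel functions bound the kernel by $c\,|i_0(\zeta)/(Q\,i_0(s))|$. As $U$ is integrable on $(0,\zeta)$, Gronwall's inequality gives $\phi_L=\delta_{Ll}i_L+O(i_0/Q)$. Since $i_1/i_0\to1$, we have $R\to1$ and so $\Delta\to0$ as $E\to\pm i\infty$. The Phragm\'en--Lindel\"of theorem in the two half-planes, followed by Liouville's theorem, gives $\Delta=0$.

Fix a non-real $E$. Since $G$ is symmetric, $\Delta=0$ means that $\tilde\Theta=R\,\Theta$, in addition to $\tilde\Phi=R\,\Phi$. Multiplication by $R(\zeta)$ therefore sends every solution $\phi$ for $V$ to a solution for $\tilde V$:
\begin{equation}
(R''+RV-\tilde VR)\,\phi+2R'\phi'=0\;.
\end{equation}
The values of $\phi$ and $\phi'$ at a point are arbitrary, so $R'=0$ and $RV=\tilde VR$. The $1/\zeta^2$ terms force $R$ to be diagonal, and the normalization of $\Phi$ and $\tilde\Phi$ gives $R=1$. Hence $\tilde U=U$.

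In short, once the towers and the pion's two couplings are given, the Ward identity leaves no freedom in the interaction or in the spin structure of the pion.

\section{Predictions for decay constants and charge radius}

For the excited pions, Eqs.~\ref{ward} and \ref{towers} give
\begin{equation}
f_{P_n}=\frac{m}{\pi}\sqrt{\frac{3}{2n}}\;,
\end{equation}
which vanishes in the chiral limit, as QCD requires \cite{Holl}. For the ground state, $\nu$ and $\epsilon/\kappa$ are both about $0.02$. We therefore evaluate Eq.~\ref{main} in the chiral limit, keeping $g_\pi/f_\pi=M_\pi^2/2m$ at its physical value.

For a factorized wavefunction, the chiral sum rule of Ref.~\cite{LMV} states that the transverse Laplacian of $\phi_0^\pi/\sqrt\zeta$ vanishes at $\zeta=0$. Our solution has $\phi_0^\pi/\sqrt\zeta=\alpha_\pi[1+(\kappa^2-\alpha_\pi^2)\zeta^2/2+\dots]$. Thus $\alpha_\pi=\kappa$ and
\begin{equation}
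f_\pi=\frac{\kappa}{\sqrt2\,\pi}=118~\mathrm{MeV}\;.
\label{fpi}
\end{equation}
This is the relation $M_\rho=2\pi f_\pi$ known from linear Regge models of current correlators \cite{GP,RAB}. Here it fixes the last constant in the wavefunction. With $y=\kappa^2\zeta^2/2$,
\begin{equation}
\phi^\pi=\frac{\kappa\sqrt\zeta}{N}\begin{pmatrix}e^y\\ \sqrt{\lambda/y}\,\sinh y\end{pmatrix},\qquad
N=\frac{1+e^{2y}}{2}+\lambda\int_0^y\frac{\mathrm{d}s}{s}\sinh^2 s\;,
\label{pion}
\end{equation}
where the weight of the spin effects is
\begin{equation}
\lambda=\frac{M_\pi^4}{12\,m^2\kappa^2}\;.
\end{equation}
The ratio $\phi_1^\pi/\phi_0^\pi$ falls as $1/\zeta$ at large separation, whereas it grows linearly in the ansatz of Refs.~\cite{ACS1,ACS2}. Our leading-order matching does not specify the renormalization scale of $m$. We use $m=4.7$ and $3.5$ MeV, the $\overline{\mathrm{MS}}$ values at $1$ and $2$ GeV \cite{PDG}, which give $\lambda=5.2$ and $9.4$.

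The charge radius requires a choice of current. The bare Drell--Yan--West formula diverges logarithmically for a flat longitudinal mode, as it does for the original massless holographic pion. We therefore use a confined current \cite{BdT08}:
\begin{equation}
F_\pi(Q^2)=\int\mathrm{d}\zeta\,\mathcal{J}\,|\phi^\pi|^2\;,\qquad (w\mathcal{J}')'=Q^2w\mathcal{J}\;,\qquad \mathcal{J}(0)=1\;,
\end{equation}
with $w\simeq1/\zeta$ at the origin and $w\mathcal{J}'\to0$ at infinity. We fix the weight $w$ by the $\rho$ trajectory, in the spirit of Ref.~\cite{Afonin}. The function $\sqrt w\,\mathcal{J}'$ obeys, at energy $-Q^2$, the Schr\"odinger equation whose zero-energy solution is $w^{-1/2}$. Requiring this to be Eq.~\ref{hSE} with $L=0$ and $J=1$ gives $w=1/[\zeta I_0^2(y)]$.

To first order in $Q^2$, $w\mathcal{J}'=-Q^2\int_\zeta^\infty w=-Q^2K_0(y)/2I_0(y)$. Integrating by parts with Eq.~\ref{tail}, we obtain
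\begin{equation}
\langle r_\pi^2\rangle=-6F_\pi'(0)=\frac{3}{\kappa^2}\int_0^\infty\mathrm{d}y\,\frac{I_0(y)K_0(y)}{N(y)}\;.
\label{radius}
\end{equation}
The radius decreases strictly with $\lambda$, and hence with the quark condensate.

The integral can be done by hand with the trapezoidal rule in $\ln y$, as $\ln2\sum yI_0K_0/N$ over the nodes $y=2^k$. Table~\ref{nodes} lists the main nodes, and the smaller ones add $0.154$ to the sum. The result is $0.835$ for $\lambda=5.2$ and $0.776$ for $\lambda=9.4$. Doubling the step changes either value by less than $0.001$.

\begin{table}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$y$&$1/32$&$1/16$&$1/8$&$1/4$&$1/2$&$1$&$2$&$4$\\ \hline
$I_0K_0$&3.584&2.895&2.217&1.566&0.983&0.533&0.260&0.126\\ \hline
$N$, $\lambda=5.2$&1.035&1.077&1.183&1.489&2.537&7.269&48.21&2057\\ \hline
$N$, $\lambda=9.4$&1.037&1.085&1.216&1.621&3.084&9.751&64.69&2513\\ \hline
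\end{tabular}
\caption{Values entering Eq.~\ref{radius}.}
\label{nodes}
\end{table}

The same nodes give a parallel-helicity probability $1-\int\mathrm{d}y\,e^{2y}/N^2$ of $0.43$ and $0.56$. With current quark masses, the $L=1$ component thus carries about half of the norm.

The chiral anomaly provides a check. For massless quarks and pointlike photons, the valence $\pi^0\to\gamma\gamma$ amplitude of Refs.~\cite{BCT,FS} becomes $F_{\pi\gamma}(0)=\int\mathrm{d}\zeta\sqrt\zeta\,\phi^\pi_0/2\pi$ for our $\chi_0$. Its ratio to the anomaly is
\begin{equation}
2\sqrt2\,\pi^2f_\pi F_{\pi\gamma}(0)=\int_0^\infty\mathrm{d}y\,\frac{e^y}{N}\;.
\end{equation}
This is $1.09$ for $\lambda=5.2$ and $0.90$ for $\lambda=9.4$, although the anomaly was not imposed. The chiral limits of the three models of Ref.~\cite{FS} give between $1.74$ and $2.46$.

A valence wavefunction contains no pion loops. To estimate them, we take Eqs.~\ref{fpi} and \ref{radius} as the tree terms of one-loop chiral perturbation theory \cite{GL} at the customary scale $\mu=M_\rho=\sqrt2\kappa$ \cite{EGPR}. Since $8\pi^2f_\pi^2=4\kappa^2$, the loop terms are
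\begin{equation}
\frac{\delta f_\pi}{f_\pi}=\nu\ln\frac{\mu^2}{M_\pi^2}=0.059\;,\qquad
\delta\langle r_\pi^2\rangle=\frac{1}{4\kappa^2}\Big(\ln\frac{\mu^2}{M_\pi^2}-1\Big)=0.083~\mathrm{fm}^2\;.
\label{loops}
\end{equation}
Varying $\mu$ between $0.5$ and $1$ GeV moves $f_\pi$ by less than $2$ MeV and the radius by about $0.02$ fm. The uncertainty in $\kappa$ contributes $4$--$5\%$ to each.

Table~\ref{results} collects the results. Without loops, both observables are $9$--$13\%$ below the data. With loops, the decay constant is $4\%$ low and the two radii bracket the measured value. The earlier entries contain no pion loops, so the table does not by itself establish a gain in numerical precision.

\begin{table}
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
&Chiral constraint&$\kappa$ [MeV]&$m$ [MeV]&$\sqrt{\langle r_\pi^2\rangle}$ [fm]&$f_\pi$ [MeV]\\ \hline
Ref.~\cite{ACS1}&none&523&330&0.673&138\\ \hline
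Ref.~\cite{ACS2}&Ward, pion only&523&330&0.607&130\\ \hline
Ref.~\cite{AKMS}&GMOR scaling&523&46&0.65&166\\ \hline
Ref.~\cite{FS}&GMOR scaling&423&47--60&fitted&fitted\\ \hline
Eqs.~\ref{fpi}, \ref{radius}&Ward, all states&523&4.7&0.60&118\\
&&&3.5&0.58&118\\ \hline
With Eq.~\ref{loops}&Ward, all states&523&4.7&0.66&125\\
&&&3.5&0.64&125\\ \hline
Data \cite{PDG}&-&-&-&$0.659\pm0.004$&$130.2\pm1.7$\\ \hline
\end{tabular}
\caption{The pion charge radius and decay constant in light-front holography.}
\label{results}
\end{table}

\section{Conclusions}

Within the two-channel holographic Schr\"odinger equation, we have proved that the axial Ward identity, the holographic towers and the pion's two couplings determine the spin-orbit potential and the pion wavefunction. Both are given by Eq.~\ref{main} at finite current quark mass. This removes the spin ansatz and the constituent mass of Ref.~\cite{ACS2}, and extends its constraint from one state to the whole spectrum. The numerical predictions rely in addition on the chiral sum rule, on the choice of confined current and on an estimate of pion loops. With these, the universal AdS/QCD scale reproduces both the decay constant and the charge radius to about $4\%$.

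\begin{thebibliography}{99}
\bibitem{dTB} G.F. de T\'eramond, S.J. Brodsky, Phys. Rev. Lett. \textbf{102}, 081601 (2009)
\bibitem{Report} S.J. Brodsky, G.F. de T\'eramond, H.G. Dosch, J. Erlich, Phys. Rept. \textbf{584}, 1 (2015)
\bibitem{Lorce} S.J. Brodsky, G.F. de T\'eramond, H.G. Dosch, C. Lorc\'e, Phys. Lett. \textbf{B759}, 171 (2016)
\bibitem{ACS1} M. Ahmady, F. Chishtie, R. Sandapen, Phys. Rev. \textbf{D95}, 074008 (2017)
\bibitem{AMS} M. Ahmady, C. Mondal, R. Sandapen, Phys. Rev. \textbf{D98}, 034010 (2018)
\bibitem{ACS2} M. Ahmady, F. Chishtie, R. Sandapen, arXiv:1712.02263
\bibitem{LiVary} Y. Li, J.P. Vary, Phys. Lett. \textbf{B825}, 136860 (2022)
\bibitem{dTB21} G.F. de T\'eramond, S.J. Brodsky, Phys. Rev. \textbf{D104}, 116009 (2021)
\bibitem{AKMS} M. Ahmady, S. Kaur, C. Mondal, R. Sandapen, Phys. Lett. \textbf{B836}, 137628 (2023)
\bibitem{FS} J. Forshaw, R. Sandapen, arXiv:2501.00526
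\bibitem{LMV} Y. Li, P. Maris, J.P. Vary, arXiv:2203.14447
\bibitem{EKSS} J. Erlich, E. Katz, D.T. Son, M.A. Stephanov, Phys. Rev. Lett. \textbf{95}, 261602 (2005)
\bibitem{BKM} A. Ballon-Bayona, G. Krein, C. Miller, arXiv:1412.7505
\bibitem{Holl} A. H\"oll, A. Krassnigg, C.D. Roberts, Phys. Rev. \textbf{C70}, 042203 (2004)
\bibitem{AM} P.B. Abraham, H.E. Moses, Phys. Rev. \textbf{A22}, 1333 (1980)
\bibitem{GT} F. Gesztesy, G. Teschl, Proc. Amer. Math. Soc. \textbf{124}, 1831 (1996)
\bibitem{MVD} M.A. Martin Contreras, A. Vega, S. Diles, arXiv:2308.16007
\bibitem{Bennewitz} C. Bennewitz, Commun. Math. Phys. \textbf{218}, 131 (2001)
\bibitem{ET} J. Eckhardt, G. Teschl, Trans. Amer. Math. Soc. \textbf{365}, 3923 (2013)
\bibitem{GP} M. Golterman, S. Peris, arXiv:hep-ph/0101098
\bibitem{RAB} E. Ruiz Arriola, W. Broniowski, arXiv:hep-ph/0603263
\bibitem{PDG} R.L. Workman et al. (Particle Data Group), PTEP \textbf{2022}, 083C01 (2022)
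\bibitem{BdT08} S.J. Brodsky, G.F. de T\'eramond, Phys. Rev. \textbf{D77}, 056007 (2008)
\bibitem{Afonin} S.S. Afonin, arXiv:1210.5210
\bibitem{BCT} S.J. Brodsky, F.G. Cao, G.F. de T\'eramond, Phys. Rev. \textbf{D84}, 075012 (2011)
\bibitem{GL} J. Gasser, H. Leutwyler, Annals Phys. \textbf{158}, 142 (1984)
\bibitem{EGPR} G. Ecker, J. Gasser, A. Pich, E. de Rafael, Nucl. Phys. \textbf{B321}, 311 (1989)
\end{thebibliography}

\end{document}
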